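\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ad}{\operatorname{ad}}

\title[An energy proof of local isometric embedding]{An energy proof of
local isometric embedding in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Long's theorem that a smooth Riemannian
four-manifold embeds locally and isometrically in $\R^{10}$, with any
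regular solution of the Gauss equation as second fundamental form at
the base point. One energy inequality for a damped operator on a torus
inverts the linearized equation, in place of a Fourier integral
parametrix. Regular solutions of the Gauss equation come from six
explicit matrices and transversality. A Taylor projection fixes the
second jet.
\end{abstract}
\maketitle

\section{Introduction}

Real-analytic metrics in dimension $n$ are locally induced by maps into
$\R^{n(n+1)/2}$, by the work of Janet and Cartan \cite{Janet,Cartan}.
Long \cite[Theorem~1.1]{Long} recently showed that for $n=4$ smoothness
is enough. We give a simpler proof of the full statement. The terms in
(ii) are defined below.

\begin{theorem}[Long]\label{thm:main}
Let $g$ be a smooth Riemannian metric near a point of a four-manifold.
Take coordinates centered at that point with $g(0)=I$ and $dg(0)=0$.
\begin{enumerate}
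\item[(i)] Some neighborhood of $0$ has a smooth isometric embedding
$F$ into $\R^{10}$.
\item[(ii)] If $B$ is regular and $\G(B)=R_g(0)$, then $F$ can be chosen
so that $F(0)=0$, $DF(0)=(I_4,0)^T$ and $D^2F(0)=(0,B)$.
\item[(iii)] For some $g$, assertion {\rm(i)} fails with $\R^9$ in place
of $\R^{10}$.
\end{enumerate}
\end{theorem}

Bryant, Griffiths and Yang \cite{BGY} reduced the linearized problem to
a first-order system and proved that generic data in dimension four are
regular. Nakamura and Maeda \cite{NM} and Goodman and Yang \cite{GY}
inverted such systems with Fourier integral operators, which gave
embeddings of generic metrics. In dimension three, Chen, Clelland,
Slemrod, Wang and Yang \cite{CCSWY} avoided these operators by making
the system symmetric positive. Long removed the genericity assumption
in dimension four by constructing positive flat Gram tensors. That
proof takes its linear inverse from the parametrix of \cite{NM}, checks
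regularity by a computation over $\mathbb F_7$, and prescribes the
second jet through a constraint on the manifold of Gram tensors.

We keep the outline of \cite{Long}, one of its flat tensors, and its
rescaling, and we replace the three steps just named. The main change is
Section~\ref{sec:damped}, which proves the linear theory from
G\r{a}rding's inequality. No result of \cite{BGY,NM,GY,Long} is assumed.
The tools quoted are parametric transversality, the basic
pseudodifferential calculus, and the Nash--Moser theorem. The further
results of \cite{Long}, such as its Gram lifts for $n\ge5$, are not
treated here.

Put $\gamma(u)_{ij}=\partial_iu\cdot\partial_ju$ and
$(\sym\partial X)_{ij}=\frac12(\partial_iX_j+\partial_jX_i)$.
Let $\Sym_n$ be the space of real symmetric $n\times n$ matrices, with
inner product $\tr(AA')$. A tuple $B=(B_1,\dots,B_6)\in(\Sym_4)^6$ is
also viewed as an array of vectors $B_{ij}\in\R^6$, and
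\[
 \G(B)_{ijkl}=B_{ik}\cdot B_{jl}-B_{il}\cdot B_{jk}.
\]
The sign of the curvature tensor $R_g$ is the one for which the Gauss
equation reads $\G(B)=R_g$. If the $B_a$ are independent, let
$Q_1,\dots,Q_4$ be a basis of their orthogonal complement, let $M_B(\xi)$
have rows $(Q_i\xi)^T$, and set $p_B=\det M_B$. We call $B$
\emph{regular} if the $B_a$ are independent and $\nabla p_B(\xi)\ne0$
at every real zero $\xi\ne0$ of $p_B$. This property depends only on the
span of the $B_a$.

Let $\Omega$ be the closed unit ball of $\R^4$. Neighborhoods in
function spaces refer to the $C^\infty$ topology. We use Hamilton's
terminology \cite{Hamilton}. A continuous map $\mathcal P$ is
\emph{tame} if near each point
$\|\mathcal P(f)\|_s\le C_s(1+\|f\|_{s+d})$ for all large $s$, with $d$
fixed. It is \emph{smooth tame} if it is smooth and it and all its
derivatives are tame. Nonlinear differential operators are smooth tame,
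as are compositions of smooth tame maps. Our spaces are finite products
of copies of $\R$ and of the smooth functions on $\Omega$ or on a torus.
These are tame spaces, so the following two theorems apply.
\begin{enumerate}
\item[(H1)] If a smooth tame family of linear bijections has a tame
family of inverses, then the family of inverses is smooth tame
\cite[Theorem~II.3.1.1]{Hamilton}.
\item[(H2)] If $\mathcal P$ is smooth tame near $f_0$ and $D\mathcal P$
has a smooth tame family of right inverses there, then the image of
$\mathcal P$ contains a neighborhood of $\mathcal P(f_0)$
\cite[Theorem~III.1.1.3]{Hamilton}.
\end{enumerate}

\section{Regular solutions of the Gauss equation}

\begin{theorem}\label{thm:gauss}
Every algebraic curvature tensor on $\R^4$ equals $\G(B)$ for some
regular $B$.
\end{theorem}

\begin{proof}
For a tuple $B$ and a symmetric bilinear form $\sigma$ on $\R^6$, put
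\[
 \G_B(\sigma)_{ijkl}=\sigma(B_{ik},B_{jl})-\sigma(B_{il},B_{jk}).
\]
Thus $\G_B$ maps the $21$-dimensional space $\Sym_6$ linearly into the
$20$-dimensional space of curvature tensors. Its kernel consists of
those $\sigma$ for which $\sigma(B_{ij},B_{kl})$ is symmetric in all
four indices.

\emph{A flat tuple.}
Write $\R^6=\R^3\oplus\R^3$. In the first summand take
\[
 d_1=(\tfrac12,\tfrac12,\tfrac12),\quad d_2=(0,1,1),\quad
 d_3=(1,0,1),\quad d_4=(1,1,0).
\]
Then $d_i\cdot d_j=1$ for $i\ne j$, and $4d_1=d_2+d_3+d_4$. With an
orthonormal basis $f_1,f_2,f_3$ of the second summand, define
\[
 B^0_{ii}=d_i,\qquad B^0_{12}=B^0_{34}=f_1,\qquad
 B^0_{13}=B^0_{24}=f_2,\qquad B^0_{14}=B^0_{23}=f_3 .
\]
These vectors span $\R^6$, so the six forms are independent. A form
$\sigma$ lies in $\ker\G_{B^0}$ exactly when, for distinct $i,j,k$,
\begin{gather*}
 \sigma(f_1,f_1)=\sigma(f_2,f_2)=\sigma(f_3,f_3),\\
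 \sigma(d_i,d_j)=\sigma(B^0_{ij},B^0_{ij}),\qquad
 \sigma(d_i,B^0_{jk})=\sigma(B^0_{ij},B^0_{ik}).
\end{gather*}
The Euclidean form $I$ satisfies these conditions. Given any solution,
subtract a multiple of $I$ to make every $\sigma(f_a,f_a)$ zero. The
second condition gives $\sigma(d_i,d_j)=0$ for $i\ne j$. Each $d_i$ is a
combination of the other three, so $\sigma(d_i,d_i)=0$ too. The third
condition says that $\sigma(d_i,f_a)=\sigma(f_b,f_c)$ for all $i$
whenever $\{a,b,c\}=\{1,2,3\}$. Since $4d_1=d_2+d_3+d_4$, four times
this common value equals three times it. Hence $\sigma=0$. We conclude
that $\ker\G_{B^0}=\R I$ and that $\G_{B^0}$ is onto.

\emph{Nearby tuples.}
For $B'$ close to $B^0$, the map $\G_{B'}$ is still onto, and its kernel
is spanned by a form close to $I$. Given $R$, solve $\G_{B'}(\sigma)=R$
and add a large multiple of that form to make $\sigma$ positive
definite. Then $B_{ij}=\sigma^{1/2}B'_{ij}$ satisfies $\G(B)=R$, and the
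forms $B_a$ have the same span as the $B'_a$. It remains to find regular
tuples $B'$ arbitrarily close to $B^0$.

\emph{Regularity.}
For $Q\in(\Sym_4)^4$ and $\xi\in S^3$, let $M(Q,\xi)$ have rows
$(Q_i\xi)^T$. For each $\xi$ this is a linear map of $Q$ onto the space
of $4\times4$ matrices. The matrices of rank $\rho$ form a submanifold
of codimension $(4-\rho)^2$. By the parametric transversality theorem,
$M(Q,\cdot)$ is transverse to all these submanifolds for almost every
$Q$. As $\dim S^3<4$, it then misses the matrices of rank at most two.
The determinant has nonzero differential along the hypersurface of rank
three, so $\det M(Q,\cdot)$ has nonzero differential at each of its
zeros. Choose such a $Q$ close to a basis of the orthogonal complement
of the $B^0_a$. The orthogonal projections $B'_a$ of the $B^0_a$ onto
$\{Q_1,\dots,Q_4\}^\perp$ form a regular tuple close to $B^0$.
\end{proof}

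The Gram tensor of $B^0$ is the block seed of \cite[Appendix~B]{Long},
obtained there by Blekherman's method \cite{Blekherman}. The idea of
perturbing the span and adding a large flat tensor is also from
\cite{Long}. The last step reproves the generic regularity found in
\cite{BGY}.

\section{A tame inverse by damping}\label{sec:damped}

Consider operators $P_c=\sum_{|\alpha|\le4}c_\alpha(x)\partial^\alpha$
whose coefficients are smooth real $4\times4$ matrices, with $c_\alpha$
a scalar matrix when $|\alpha|=4$. We let $c$ range over the linear
space of such coefficients.

\begin{proposition}\label{prop:linear}
Let $p$ be a real quartic form on $\R^4$ with $\nabla p\ne0$ at its
nonzero real zeros, and let $P_{c^0}=p(\partial)I$. For $c$ near $c^0$,
the operators $P_c$ on $C^\infty(\Omega;\R^4)$ have a smooth tame family
of right inverses.
\end{proposition}

We use the following facts about classical pseudodifferential operators
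on a torus; see \cite[Chapter~7]{Taylor}. An operator of order $m$ maps
$H^{s+m}$ to $H^s$, with norm controlled by finitely many seminorms of
its symbol. Principal symbols respect products and adjoints. The
commutator of an operator of order $m$ with a scalar operator of order
$m'$ has order $m+m'-1$. If both are scalar, its principal symbol is
$-i$ times the Poisson bracket. Elliptic operators are Fredholm, and
their solutions are smooth when the data are. Finally, G\r{a}rding's
inequality says that a scalar operator $G$ of order zero with real
principal symbol everywhere greater than $\theta$ satisfies
$\re\langle Gv,v\rangle\ge\theta\|v\|_0^2-C\|v\|_{-1/2}^2$.

\begin{proof}
Regard the ball $|x|\le3$ as a subset of $\T=\R^4/(2\pi\mathbb Z)^4$.
Until the last paragraph, the coefficients are defined on $\T$ and
$v\in C^\infty(\T;\C^4)$. Put $\Lambda=(1-\Delta)^{1/2}$ and
$\|v\|_s=\|\Lambda^sv\|_{L^2}$. Fix a smooth real function $\psi$ that
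vanishes on $\Omega$ and equals one outside the ball $|x|<2$. Define
\[
 A_c=iP_c\Lambda^{-3},\qquad T_c=A_c+\psi\Lambda\psi,\qquad
 Z_c=[\Lambda^2,T_c]\Lambda^{-2}.
\]
The first two have order one and $Z_c$ has order zero. We will show that
the damped operator $T_c$ is invertible.

\emph{Step 1: a positive commutator.}
The principal symbol of $A_{c^0}$ is $iq$, where $q(\xi)=p(\xi)/|\xi|^3$.
The gradient of $q$ never vanishes for $\xi\ne0$. This follows from the
hypothesis where $p=0$, and from Euler's identity elsewhere. Take a
real cutoff $\chi$ supported in $|x|<3$ and equal to one near $|x|\le2$.
Let $\Phi$ be a self-adjoint scalar operator of order zero with
principal symbol
\[
 \varphi(x,\xi)=\chi(x)\,x\cdot\nabla q(\xi).
\]
Then $[A_{c^0},\Phi]$ has principal symbol $\nabla q\cdot\nabla_x\varphi$,
which equals $|\nabla q|^2$ for $|x|\le2$. Since $\psi=1$ on the rest of
$\T$, there are $C_0,\theta>0$ with
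$\nabla q\cdot\nabla_x\varphi+C_0\psi^2>2\theta$ everywhere.

Fix a neighborhood $\mathcal U$ of $c^0$ on which $\|c\|_6$ is bounded
and on which the following hold:
\begin{itemize}
\item $[A_c-A_{c^0},\Phi]$ has norm at most $\theta$ on $L^2$;
\item $A_c+A_c^*$ and $Z_c$ are uniformly bounded on $L^2$;
\item $[[T_c,\Phi],\Phi]$ and $[Z_c,\Phi]$ are uniformly bounded from
$H^{-1/2}$ to $H^{1/2}$.
\end{itemize}
This is possible because these operators have order $0$ or $-1$, as
required, and depend continuously on $c$. For $A_c+A_c^*$ we use that
the leading coefficients are real scalars. G\r{a}rding's inequality and
the first condition give
\begin{equation}\label{eq:commutator}
 \re\langle[A_c,\Phi]v,v\rangle\ge
 \theta\|v\|_0^2-C_0\|\psi v\|_0^2-C\|v\|_{-1/2}^2 .
\end{equation}
In Steps 2 and 3 all constants are uniform in $c\in\mathcal U$ and
$\delta\in[0,1]$.

\emph{Step 2: the energy inequality.}
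For an integer $k\ge0$ put $S=T_c+\delta\Lambda+kZ_c$. We claim that
\begin{equation}\label{eq:energy}
 \|v\|_0\le C_k\bigl(\|Sv\|_0+\|v\|_{-1/2}\bigr).
\end{equation}
Since $\Phi$ is bounded on each $H^s$, so are its exponentials.
For $\lambda>0$, Taylor's formula gives
\[
 S_\lambda:=e^{-\lambda\Phi}Se^{\lambda\Phi}
 =S+\lambda[S,\Phi]
 +\int_0^\lambda(\lambda-\mu)\,
   e^{-\mu\Phi}[[S,\Phi],\Phi]e^{\mu\Phi}\,d\mu .
\]
The integral and the term $\lambda k[Z_c,\Phi]$ map $H^{-1/2}$ to
$H^{1/2}$ with norm at most $C_{k,\lambda}$. The commutator
$[\psi\Lambda\psi+\delta\Lambda,\Phi]$ of two symmetric operators is
skew, so it contributes nothing to $\re\langle S_\lambda v,v\rangle$.
Moreover $\re\langle Sv,v\rangle\ge\|\psi v\|_{1/2}^2-C'_k\|v\|_0^2$.
Together with \eqref{eq:commutator}, this yields
\[
 \re\langle S_\lambda v,v\rangle\ge(\lambda\theta-C'_k)\|v\|_0^2
 +\|\psi v\|_{1/2}^2-\lambda C_0\|\psi v\|_0^2
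 -C_{k,\lambda}\|v\|_{-1/2}^2 .
\]
Choose $\lambda=(C'_k+1)/\theta$. The inequality
$\|\psi v\|_0^2\le\|\psi v\|_{1/2}\|\psi v\|_{-1/2}$ bounds the two
terms containing $\psi$ below by $-C_k\|v\|_{-1/2}^2$. Hence
\[
 \|v\|_0^2\le\|S_\lambda v\|_0\|v\|_0+C_k\|v\|_{-1/2}\|v\|_0 .
\]
Dividing by $\|v\|_0$ and replacing $v$ by $e^{-\lambda\Phi}v$ proves
\eqref{eq:energy}.

\emph{Step 3: higher derivatives.}
Let $s=2k\ge6$ and write $\ad Y=[\Lambda^2,Y]$. The binomial formula
gives
\[
 \Lambda^s(T_c+\delta\Lambda)=S\Lambda^s+E,\qquad
 E=\sum_{j=2}^k\binom kj(\ad^jT_c)\Lambda^{s-2j}.
\]
The part of $E$ coming from $\psi\Lambda\psi$ is a fixed operator of
order $s-1$. Put $w_\alpha=\partial^\alpha\Lambda^{-3}v$. The part of
$Ev$ coming from $A_c$ is a linear combination of products
$\partial^\beta c_\alpha\,\partial^\nu w_\alpha$ with $|\beta|\ge2$ and
$|\beta|+|\nu|\le s$. Moser's inequality \cite[Chapter~13, \S3]{Taylor}
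states that
\[
 \|\partial^\beta f\,\partial^\nu w\|_0\le
 C_m\bigl(\|f\|_{L^\infty}\|w\|_m+\|f\|_m\|w\|_{L^\infty}\bigr),
 \qquad|\beta|+|\nu|\le m .
\]
Apply it with $m=s-2$ and $f$ a second derivative of $c_\alpha$. Since
$H^3\subset L^\infty$ and $\|c\|_6$ is bounded, we get
$\|Ev\|_0\le C_s(\|v\|_{s-1}+\|c\|_s\|v\|_4)$. Now apply
\eqref{eq:energy} to $\Lambda^sv$, and absorb $\|v\|_{s-1/2}$ by
interpolation between $H^4$ and $H^s$. The result is
\begin{equation}\label{eq:high}
 \|v\|_s\le C_s\bigl(\|(T_c+\delta\Lambda)v\|_s
 +(1+\|c\|_s)\|v\|_4\bigr).
\end{equation}

\emph{Step 4: the low norm.}
The operator $T_{c^0}$ is injective on $H^4$. Indeed, if $T_{c^0}v=0$,
then $0=\re\langle T_{c^0}v,v\rangle=\|\psi v\|_{1/2}^2$. So $v$ is
supported in $|x|\le2$, and $p(\partial)v=0$. Viewing $v$ as a compactly
supported function on $\R^4$, we have $p(\xi)\hat v(\xi)=0$. As $p\ne0$
almost everywhere, $v=0$.

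It follows that, after shrinking $\mathcal U$ once and taking $\delta$
small,
\begin{equation}\label{eq:low}
 \|v\|_4\le C\|(T_c+\delta\Lambda)v\|_6 .
\end{equation}
Otherwise there would be $c_n\to c^0$, $\delta_n\to0$ and $v_n$ with
$\|v_n\|_4=1$ and $\|(T_{c_n}+\delta_n\Lambda)v_n\|_6\to0$. By
\eqref{eq:high} the $v_n$ are bounded in $H^6$. A subsequence then
converges in $H^4$ to a nonzero element of $\ker T_{c^0}$, a
contradiction.

\emph{Step 5: the inverse.}
For small $\delta>0$, the principal symbol of $T_c+\delta\Lambda$ is
scalar with real part $(\psi^2+\delta)|\xi|>0$. The segment joining this
operator to $\Lambda$ is therefore elliptic, and the index is zero. By
\eqref{eq:low} and elliptic regularity, $T_c+\delta\Lambda$ is a
bijection of $C^\infty(\T;\C^4)$. By \eqref{eq:high} and \eqref{eq:low},
the solution of $(T_c+\delta\Lambda)v=f$ satisfies
\[
 \|v\|_s\le C_s\bigl(\|f\|_s+(1+\|c\|_s)\|f\|_6\bigr),
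 \qquad s=6,8,10,\dots
\]
As $\delta\to0$, a subsequence converges in $C^\infty$ to a solution of
$T_cv=f$ with the same bounds. This solution is unique by
\eqref{eq:low}. The bounds and the identity
$T_c^{-1}-T_{c'}^{-1}=T_c^{-1}(T_{c'}-T_c)T_{c'}^{-1}$ show that
$(c,f)\mapsto T_c^{-1}f$ is continuous and tame. By (H1) it is smooth
tame.

Finally, let $\mathcal E:C^\infty(\Omega)\to C^\infty(\T)$ be a real
linear extension operator that is bounded in every $C^m$ norm
\cite{Seeley}, acting entrywise. Given $c$ and $f$ on $\Omega$, put
$\tilde c=c^0+\mathcal E(c-c^0)$ and
\[
 w=\re\bigl(i\Lambda^{-3}T_{\tilde c}^{-1}\mathcal Ef\bigr)\big|_\Omega .
\]
Since $\psi$ vanishes on $\Omega$ and $P_c$ is real, $P_cw=f$.
\end{proof}

The weight $\lambda$ grows with the Sobolev order, but $T_c$ and
$\mathcal U$ stay fixed. This is why one inverse serves at all orders.
The devices combined here are known. The multiplier $x\cdot\nabla p$
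goes back to H\"ormander \cite{Hormander}. Doi \cite{Doi} used the
exponential of an order-zero symbol to dominate lower-order terms. For
complex absorption as a route to Fredholm problems see Vasy \cite{Vasy},
and for tame propagation estimates see Hintz and Vasy \cite{HV}. Dencker
\cite{Dencker} studies the local solvability of quasilinear equations of
real principal type.

\section{The rescaled equation with fixed second jet}

Fix a regular $B$, and put $b_0=\frac12\sum B_{ij}x_ix_j$ and
$u_0=(x,b_0):\Omega\to\R^{10}$.

\begin{proposition}\label{prop:metric}
For $u$ near $u_0$, the maps
$D\gamma_u:C^\infty(\Omega;\R^{10})\to C^\infty(\Omega;\Sym_4)$ have a
smooth tame family of right inverses $R_u$.
\end{proposition}

\begin{proof}
We follow the reduction in \cite{BGY} and \cite[Section~3]{Long}. For
$V:\Omega\to\R^{10}$ put $X_i=\partial_iu\cdot V$ and
$(N_uV)_{ij}=\partial_i\partial_ju\cdot V$. Then
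\[
 \tfrac12D\gamma_uV=\sym\partial X-N_uV .
\]
Let $\Pi$ be the orthogonal projection of $\Sym_4$ onto the span $W$ of
the $B_a$, and let $\pi h=(\tr Q_ih)_{i=1}^4$. A matrix $h$ is determined
by $\Pi h$ and $\pi h$. At $u_0$ we have $N_{u_0}V=\sum_aV_{4+a}B_a$.
Hence the pointwise map $\Theta_u:V\mapsto(X,\Pi N_uV)\in\R^4\oplus W$ is
invertible on $\Omega$ for $u=u_0$, and so for nearby $u$.

Given $h$ and $X$, set
$V=\Theta_u^{-1}\bigl(X,\Pi(\sym\partial X-\frac12h)\bigr)$. Then the
$\Pi$-component of the equation $D\gamma_uV=h$ holds. Its
$\pi$-component is
\begin{equation}\label{eq:system}
 L_uX:=\pi\sym\partial X-\pi N_u\Theta_u^{-1}(X,\Pi\sym\partial X)
 =\tfrac12\bigl(\pi h-\pi N_u\Theta_u^{-1}(0,\Pi h)\bigr).
\end{equation}
This is a real first-order $4\times4$ system. Write its first-order part
as $\ell_u(x,\partial)$, and let $L_u^\sharp$ be the third-order operator
obtained from the adjugate matrix of $\ell_u(x,\xi)$ by replacing $\xi$
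with $\partial$. The leading part of $L_uL_u^\sharp$ is the scalar
operator $(\det\ell_u)(x,\partial)$. So $L_uL_u^\sharp=P_{c(u)}$, where
$c(u)$ is a smooth function of the third jet of $u$. Since
$\pi N_{u_0}=0$, we have $L_{u_0}=M_B(\partial)$ and
$P_{c(u_0)}=p_B(\partial)I$. Proposition~\ref{prop:linear} now solves
\eqref{eq:system} in the form $X=L_u^\sharp w$. Every operation leading
from $(u,h)$ to $V$ is smooth tame.
\end{proof}

For $t\in\R$ and $V=(a,b):\Omega\to\R^4\times\R^6$, put
\[
 \Gamma(t,V)=2\sym\partial a+t\gamma(a)+\gamma(b_0+b)-\gamma(b_0).
\]
This is the amplitude form of \cite[Section~4]{Long}, centered at $b_0$.
Its derivative in $V$ is $D\gamma_u$ with $u=(x+ta,b_0+b)$.

\begin{theorem}\label{thm:rescaled}
If $(t,h)\in\R\times C^\infty(\Omega;\Sym_4)$ is close enough to $(0,0)$
and $h=O(|x|^3)$, then $\Gamma(t,(a,b))=h$ has a smooth solution with
$a=O(|x|^4)$ and $b=O(|x|^3)$.
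\end{theorem}

\begin{proof}
Let $J(a,b)$ consist of the Taylor polynomials at $0$ of $a$ to degree
three and of $b$ to degree two. Since $Db_0$ is linear in $x$,
\begin{equation}\label{eq:jets}
 \Gamma(t,V-JV)=O(|x|^3),\qquad
 D\gamma_{u_0}JV\ \text{is a polynomial of degree at most two}.
\end{equation}
Consider the sum
\[
 \Psi(t,V)=\Gamma(t,V-JV)+D\gamma_{u_0}JV,\qquad\Psi(0,0)=0 .
\]
With $(a,b)=V-JV$ and $u=(x+ta,b_0+b)$, its derivative is
\[
 \partial_V\Psi=D\gamma_u-K_uJ,\qquad K_u=D\gamma_u-D\gamma_{u_0}.
\]
On the finite-dimensional range of $J$, the matrix $JR_uK_u$ depends
smoothly on $u$ and vanishes at $u_0$. For $(t,V)$ near zero and any
$\dot h$, we may therefore set
\[
 z=(I-JR_uK_u)^{-1}JR_u\dot h,\qquad \dot V=R_u(\dot h+K_uz).
\]
Then $J\dot V=z$, and so $\partial_V\Psi\,\dot V=\dot h$. This is a
smooth tame right inverse of $\partial_V\Psi$. Applying it to
$\dot h-\dot t\,\partial_t\Psi$ gives one for the derivative of
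$(t,V)\mapsto(t,\Psi(t,V))$. By (H2), the equation $\Psi(t,V)=h$ has a
smooth solution for every $(t,h)$ near zero. If $h=O(|x|^3)$, then
\eqref{eq:jets} forces $D\gamma_{u_0}JV=0$. Thus $V-JV$ is the required
solution.
\end{proof}

\section{Geometric conclusions}

\subsection{Existence and the second jet}
By Theorem~\ref{thm:gauss}, assertion (i) of Theorem~\ref{thm:main}
follows from (ii). So let $B$ be regular with $\G(B)=R_g(0)$.

The metric $g_0=\gamma(u_0)=I+\gamma(b_0)$ has curvature $\G(B)$ at $0$,
by the Gauss equation. In normal coordinates the second jet of a metric
is determined by its curvature at the origin. Hence
$\kappa=\exp_g\circ\exp_{g_0}^{-1}$ satisfies $\kappa^*g=g_0+O(|x|^3)$.
The Christoffel symbols of both metrics vanish at $0$, so
$\kappa(x)=x+O(|x|^3)$. Composition with $\kappa^{-1}$ therefore
preserves second jets at $0$, and we may assume that
\[
 g=I+\gamma(b_0)+e,\qquad e=O(|x|^3).
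\]
Put $h_r(y)=r^{-2}e(ry)$. Then $h_r=O(|y|^3)$, and $h_r\to0$ in
$C^\infty(\Omega)$ as $r\to0$. For small $r>0$,
Theorem~\ref{thm:rescaled} gives $a$ and $b$ with
$\Gamma(r^2,(a,b))=h_r$. On $r\Omega$ define
\[
 F(x)=\bigl(x+r^3a(x/r),\;b_0(x)+r^2b(x/r)\bigr).
\]
With $y=x/r$ we have $DF(x)=\bigl(I+r^2Da(y),\,rD(b_0+b)(y)\bigr)$, so
\[
 \gamma(F)(x)=I+r^2\bigl(\gamma(b_0)+h_r\bigr)(y)=g(x).
\]
Also $F=u_0+O(|x|^3)$, so $F$ has the second jet required in (ii). Being
an immersion, $F$ embeds a neighborhood of $0$. This proves (i) and
(ii).\qed

\subsection{The lower bound on the dimension}
Assertion (iii) is the classical count of jets; see \cite{GR} and
\cite[Section~5.4]{Long}. For $F:\R^4\to\R^9$, the $36$-jet of
$\gamma(F)$ at $0$ is a polynomial function of the $37$-jet of $F$. The
two jet spaces have dimensions $10\binom{40}4=913900$ and
$9\binom{41}4=911430$, respectively. So the jets of induced metrics form
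a null set, which omits some jet with positive definite constant term.
The polynomial with that jet is a metric near $0$ that no smooth map
into $\R^9$ induces on any neighborhood of $0$.\qed

\section*{Declaration of AI use}
This note was written by an AI model. It is not the work of the author
of \cite{Long}.

\end{document}
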